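# A quadratic trace form and sharp bounds for the generalized Wigner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a trace form for the square of the $s$-ordered Wigner function, which connects the orderings $s$ and $1/s$. We use it to evaluate the norm of the map from $n$-mode density matrices to $W_s\in L^q$, for $-1<s<0$. For $q\ge 2/(1-s)$ we obtain the exact norm and show that only coherent states attain it. For $1\le q<2/(1-s)$ we obtain it within a factor $2/\pi$, uniformly in $n$, $s$ and $q$. In particular, the supremum of $\int|W_s|$ lies between $\frac2\pi|s|^{-n/2}$ and $|s|^{-n/2}$, the square root of the known bound. Matching estimates follow for the inversion formula. We also solve an open problem on lossy states: for transmissivity $\frac12<\eta<1$, the vacuum minimizes the Wigner–Rényi entropy of order $q$ if and only if $q\ge2\eta$.

---

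Phase-space methods, introduced by Wigner [1], replace the density matrix by an ordinary function, at the price of allowing negative values. The size of this function matters as much as its sign. Its $L^1$ norm measures the negativity and sets the cost of Monte Carlo sampling, and its $L^q$ norms give the Rényi entropies.

Consider $n$ field modes with total photon number $N=a^\dagger\cdot a$ and displacement operators $D(\alpha)$, $\alpha\in\mathbb C^n$. Let $d^2\alpha$ be the Lebesgue measure on $\mathbb C^n$. For $s\le0$, the generalized Wigner function of a trace-class operator $\hat O$ is [2]

$$W_s(\alpha|\hat O)=\mathrm{Tr}[\hat O\,T_s(\alpha)],\qquad T_s(\alpha)=\Big(\frac{2}{\pi(1-s)}\Big)^{n}D(\alpha)\Big(\frac{s+1}{s-1}\Big)^{N}D^\dagger(\alpha).\tag{1}$$

We write simply $W_s$ when $\hat O$ is a density matrix $\hat\varrho$. The normalized Gaussians

$$G_v(\alpha)=\Big(\frac2{\pi v}\Big)^ne^{-2|\alpha|^2/v},\qquad \|G_v\|_q=q^{-n/q}\Big(\frac{2}{\pi v}\Big)^{n(1-1/q)}\tag{2}$$

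satisfy $G_v*G_w=G_{v+w}$ and $G_v*W_s=W_{s-v}$. A thermal state with $\nu$ photons per mode has $W_s=G_{2\nu+1-s}$, and a coherent state has a translate of $G_{1-s}$. For $s\le-1$ the kernel $T_s$ is positive and $W_s$ is a probability density. For $-1<s<0$ we use the abbreviations

$$\sigma=|s|,\qquad r=\frac{1-\sigma}{1+\sigma},\qquad u=\frac2{1-s}=1+r,\qquad c=\frac{2}{\sqrt{1-\sigma^2}},\qquad h=\frac{1-\sigma^2}{2\sigma}.$$

D'Ariano and Sacchi [3] gave three equivalent trace forms for $W_s$. Tensored over the modes, the first and the third amount to

$$T_s(\alpha)=(u/\pi)^ne^{-u|\alpha|^2}\,e^{u\alpha\cdot a^\dagger}(-r)^Ne^{u\bar\alpha\cdot a}\tag{3}$$

$$T_s(\alpha)=(u/\pi)^ne^{2\sigma|\alpha|^2/(1-\sigma^2)}\,r^{N/2}D(c\alpha)(-)^Nr^{N/2}.\tag{4}$$

They also obtained the inversion formula

$$\hat\varrho=R_s(W_s),\qquad R_s(f)\doteq\pi^n\int d^2\alpha\,f(\alpha)\,T_{-s}(\alpha),\tag{5}$$

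and they proposed these formulas as tools for studying positivity, master equations and Monte Carlo reconstruction. The formulas are linear identities, and they leave open the size of the maps they define. For the map (1), this size is

$$\Lambda_n(s,q)\doteq\sup_{\hat\varrho}\|W_s\|_q .$$

The two ends of the range of $s$ are well understood. For $s\le-1$ coherent states attain the supremum for all $q\ge1$ [4,5]. For $s=0$ and $q\ge2$, Lieb's inequality [6] states that

$$\big\|W_0\big(\cdot\,\big|\,|\psi\rangle\langle\phi|\big)\big\|_q\le\|G_1\|_q\quad\text{for all unit vectors }\psi,\phi.\tag{6}$$

Much less is known for $-1<s<0$ and $q<2$. The best general bound on the negativity known to us is $\Lambda_n(s,1)\le\sigma^{-n}$, which comes from the trace norm of the kernel [7].

For non-negative Wigner functions it was conjectured [8] that the vacuum minimizes the Rényi entropies $H_q=(1-q)^{-1}\ln\int|W_0|^q$, with $H_1$ the Shannon entropy. This was recently disproved [9–11], and the failure extends to every $q<2$ [11]. He [9] showed that a loss of transmissivity $\eta$ restores the Shannon bound exactly when $\eta\le\frac12$. For $1<q<2$ the same paper reports recovery at $\eta=q/2$ in two special cases: states with at most one photon, and $q$ near 2 under an exponential moment bound. It lists the case of unrestricted states as open.

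In this paper we present a quadratic trace form and three sharp statements about the size of $W_s$. They hold for any number of modes, with no restriction on the energy.

**(A)** *For $-1<s<0$ and every trace-class $\hat O$,*

$$\int d^2\alpha\,G_h(\beta-\alpha)\,|W_s(\alpha|\hat O)|^2=\sigma^{-n}\,\mathrm{Tr}\big[\hat O^\dagger T_{1/s}(\beta)\,\hat O\,T_{1/s}(\beta)\big].\tag{7}$$

*In particular, for every state,*

$$G_h*W_s^2\le\sigma^{-n}\,W_{1/s}^2\quad\text{pointwise, with equality for pure states.}\tag{8}$$

**(B)** *Let $s<0$, $1<q<\infty$ and $q\ge2/(1-s)$. Then*

$$\|W_s(\cdot|\hat O)\|_q\le\|G_{1-s}\|_q\,\mathrm{Tr}|\hat O|.\tag{9}$$

*A density matrix gives equality if and only if it is a coherent state.*

**(C)** *Let $-1<s<0$ and $1\le q<2/(1-s)$, and put $\theta=2/q-1$. Then $\|W_s(\cdot|\hat O)\|_q\le K^n\,\mathrm{Tr}|\hat O|$, and*

$$\frac2\pi K^n\le\Lambda_n(s,q)\le K^n,\qquad K=\sqrt{\frac\theta\sigma}\;q^{-1/q}\left[\frac{2\sigma(1-\theta)}{\pi\theta(1-\sigma^2)}\right]^{(1-\theta)/2}.\tag{10}$$

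*For $q=1$ the last factor is read as $1$, so that*

$$\frac2\pi\,|s|^{-n/2}\le\sup_{\hat\varrho}\int d^2\alpha\,|W_s(\alpha)|\le|s|^{-n/2}.\tag{11}$$

**(D)** *Let $-1<s<0$ and $0<q<2/(1-s)$. There is a state with $W_0>0$ everywhere for which $H_q(W_s)<H_q(G_{1-s})$. Hence the threshold in (B) cannot be lowered.*

Equation (8) controls a function of indefinite sign by a probability density, since $1/s<-1$. Its integral over phase space is known. It expresses the equality of the purities at the two outputs of a beam splitter, which was exploited in Ref. [12]. Moyal's formula was also applied to smoothed Wigner functions by Janssen [13]. What we need here is the pointwise version.

The essential new range in (B) is $2/(1-s)\le q<2$. Statement (D) adapts the counterexamples of Refs. [9,10] and is proved in the Appendix. Table 1 summarizes the results.

| Ordering | Exponent | $\Lambda_n(s,q)$ | Source |
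|---|---|---|---|
| $s\le-1$ | $q\ge1$ | $\Vert G_{1-s}\Vert_q$ | [4,5] |
| $-1<s<0$ | $q\ge2/(1-s)$ | $\Vert G_{1-s}\Vert_q$ | (B) |
| $-1<s<0$ | $1\le q<2/(1-s)$ | between $\frac2\pi K^n$ and $K^n$ | (C) |
| $s=0$ | $q\ge2$ | $\Vert G_1\Vert_q$ | [6] |

*Table 1: Largest $L^q$ norm of a generalized Wigner function.*

Besides Eq. (6), the proofs use two classical facts. The first is that $\hat B\mapsto\mathrm{Tr}[\hat BD(\lambda)]$ is a unitary map from the Hilbert–Schmidt operators onto $L^2(d^2\lambda/\pi^n)$, with inverse $f\mapsto\int f(\lambda)D^\dagger(\lambda)\,d^2\lambda/\pi^n$ [2].

The second is the sharp Young inequality and its converse [14,15]. Let $(\frac1p-1)+(\frac1k-1)=\frac1m-1$, and consider

$$Y(f,g)=\frac{\|f*g\|_m}{\|f\|_p\|g\|_k},\qquad f_0=G_{b|1/p-1|},\quad g_0=G_{b|1/k-1|},\quad b>0.\tag{12}$$

If $1<p,k,m<\infty$, then $(f_0,g_0)$ maximizes $Y$, and every maximizing pair consists of Gaussians. If $0<p,k,m<1$, then $(f_0,g_0)$ minimizes $Y$ among non-negative functions.

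We first prove (A). Put $\hat B=(-)^Nr^{N/2}\hat Or^{N/2}$. By Eq. (4),

$$e^{-2\sigma|\alpha|^2/(1-\sigma^2)}\,W_s(\alpha|\hat O)=(u/\pi)^n\,\mathrm{Tr}[\hat BD(c\alpha)].\tag{13}$$

Take the $L^2$ norm of both sides and use $u^2/c^2=r$. This gives

$$\int d^2\alpha\,e^{-4\sigma|\alpha|^2/(1-\sigma^2)}\,|W_s(\alpha|\hat O)|^2=(r/\pi)^n\,\mathrm{Tr}[\hat O^\dagger r^N\hat O\,r^N].\tag{14}$$

The weight on the left is $G_h$ divided by $[4\sigma/\pi(1-\sigma^2)]^n$. Moreover,

$$T_{1/s}(0)=\Big(\frac{1-r}{\pi}\Big)^nr^N,\qquad \frac{4\sigma r}{1-\sigma^2}=\frac{(1-r)^2}{\sigma}.$$

Hence Eq. (14) is Eq. (7) at $\beta=0$. Replacing $\hat O$ by $D^\dagger(\beta)\hat OD(\beta)$ gives Eq. (7) for every $\beta$. Finally, $X=T_{1/s}^{1/2}\hat\varrho\,T_{1/s}^{1/2}$ is a positive operator, so $\mathrm{Tr}X^2\le(\mathrm{Tr}X)^2$, with equality when $X$ has rank one. This proves Eq. (8).

We now derive the upper bounds. By the singular value decomposition it suffices to take $\hat O=|\psi\rangle\langle\phi|$ with unit vectors $\psi,\phi$. The trace in Eq. (7) is then the product of the two probability densities $W_{1/s}$ of $\psi$ and of $\phi$. With $F=|W_s(\cdot|\hat O)|$, the Cauchy–Schwarz inequality gives

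$$\int d^2\beta\,(G_h*F^2)^{1/2}\le\sigma^{-n/2}.\tag{15}$$

By Eq. (8), the same bound holds with $F=|W_s|$ for any mixed state. Since $G_h*F\le(G_h*F^2)^{1/2}$ and $\int G_h*F=\int F$, the upper bound in Eq. (11) follows at once.

For $1<q<2$ let $\theta=2/q-1\in(0,1)$. Apply the converse Young inequality with

$$f=F^2,\quad g=G_h,\quad p=\frac q2,\quad m=\frac12,\quad \frac1k-1=1-\theta.$$

Choose $b=h/(1-\theta)$, so that $g_0=G_h$. Then $f_0$ is proportional to $G_v^2$, where

$$v=\frac{2h\theta}{1-\theta}.\tag{16}$$

From $G_v^2=(\pi v)^{-n}G_{v/2}$ and $v/(v+2h)=\theta$ we find $G_h*G_v^2=\theta^{-n}G_{v+2h}^2$. The inequality $Y(F^2,G_h)\ge Y(G_v^2,G_h)$ therefore reads

$$\|F\|_q\le\theta^{n/2}\,\|G_v\|_q\int d^2\beta\,(G_h*F^2)^{1/2}.\tag{17}$$

Together with Eq. (15) this gives

$$\|F\|_q\le(\theta/\sigma)^{n/2}\,\|G_v\|_q=K^n,\tag{18}$$

which is the upper bound in (C). At $q=2/(1-s)$ we have $\theta=\sigma$ and $v=1+\sigma$. In that case Eq. (18) is exactly Eq. (9).

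To prove Eq. (9) for $q>2/(1-s)$, let $\kappa=(1-1/q)/(1-s)\in(0,1)$. We choose a pair $(s_0,q_0)$ with the same value of $\kappa$, for which Eq. (9) is already known.

- If $\kappa\ge\frac12$, take $s_0=0$ and $q_0=1/(1-\kappa)\ge2$, and use Eq. (6).
- If $\kappa<\frac12$, define $s_0\in(-1,0)$ by $(1+s_0)/(1-s_0)=2\kappa$, and take $q_0=2/(1-s_0)$.

In both cases $s_0>s$. In the second case this holds because $q>2/(1-s)$ means $2\kappa>(1+s)/(1-s)$. Now apply Young's inequality to $W_s=W_{s_0}*G_{s_0-s}$, with $p=q_0$, $m=q$ and $1-1/k=\kappa(s_0-s)$. For $b=1/\kappa$ the extremal pair is $(G_{1-s_0},G_{s_0-s})$. Hence

$$\|W_s(\cdot|\hat O)\|_q\le\frac{\|G_{1-s}\|_q}{\|G_{1-s_0}\|_{q_0}}\,\|W_{s_0}(\cdot|\hat O)\|_{q_0}\le\|G_{1-s}\|_q\,\mathrm{Tr}|\hat O|.\tag{19}$$

Suppose that a state gives equality in Eq. (9). If $q>2/(1-s)$, it gives equality in Young's inequality in Eq. (19), so $W_{s_0}$ and $W_s$ are Gaussian. If $q=2/(1-s)$, it gives equality in Eq. (17), and the Appendix shows that $W_s^2$ is Gaussian. Since $W_s$ is continuous with unit integral, it is again Gaussian.

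Thus $\hat\varrho$ is a Gaussian state. Let $\Sigma$ be its covariance matrix, normalized to the identity for the vacuum, so that $\det\Sigma\ge1$. The norm $\|W_s\|_q$ is proportional to $\det(\Sigma+|s|)^{-(1-1/q)/2}$. Minkowski's determinant inequality gives

$$\det(\Sigma+|s|)^{1/2n}\ge(\det\Sigma)^{1/2n}+|s|\ge1+|s|,$$

with equality throughout only if $\Sigma$ is the identity. The state is therefore coherent. Conversely, coherent states give equality, and (B) is proved.

The lower bound in (C) comes from random pure states. Fix $\theta\in(\sigma,1)$ and define $v$ by Eq. (16), so that $v>1+\sigma$. Let $\hat\tau=(1-x)^nx^N$ be the thermal state with $(1+x)/(1-x)=v-\sigma$. Its generalized Wigner function is $W_s=G_v$. Let $\psi$ be a centred circular complex Gaussian vector with covariance $\hat\tau$, so that $\mathbb E\|\psi\|^2=1$.

For fixed $\alpha$, the variable $Z=\langle\psi|T_s(\alpha)|\psi\rangle$ has the law of $\sum_k\mu_kE_k$. Here the $E_k$ are independent exponential variables of mean one, and the $\mu_k$ are the eigenvalues of $\hat\tau^{1/2}T_s(\alpha)\hat\tau^{1/2}$.

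These eigenvalues can be read from Eq. (3). Moving the factors $x^{N/2}$ to the centre shows that this operator is a positive multiple of

$$e^{\sqrt x\,u\alpha\cdot a^\dagger}(-y)^Ne^{\sqrt x\,u\bar\alpha\cdot a},\qquad y=xr.$$

By Eqs. (1) and (3), with $y$ in place of $r$, this is a multiple of a displaced $(-y)^N$. The trace of the operator is $G_v(\alpha)$, so $\mu_k=G_v(\alpha)(1+y)^n(-y)^{|k|}$ for $k\in\mathbb N_0^n$. Therefore

$$\sum_k\mu_k^2=\Big(\frac{1+y}{1-y}\Big)^nG_v(\alpha)^2,\qquad\frac{1+y}{1-y}=\frac{v}{1-\sigma^2+\sigma v}=\frac\theta\sigma.\tag{20}$$

Put $S^2=\sum_k\mu_k^2$. Then $|\mathbb Ee^{izZ}|=\prod_k(1+z^2\mu_k^2)^{-1/2}\le(1+z^2S^2)^{-1/2}$, and so

$$\mathbb E|Z|=\frac2\pi\int_0^\infty\frac{1-\mathbb E\cos zZ}{z^2}\,dz\ \ge\ \frac2\pi\int_0^\infty\frac{1-(1+z^2S^2)^{-1/2}}{z^2}\,dz=\frac2\pi S.$$

Since $\|Z\|_q\le\Lambda_n(s,q)\|\psi\|^2$ for each $\psi$, convexity of the norm gives

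$$\Lambda_n(s,q)\ge\mathbb E\|Z\|_q\ge\big\|\,\mathbb E|Z|\,\big\|_q\ge\frac2\pi\,(\theta/\sigma)^{n/2}\,\|G_v\|_q.\tag{21}$$

For $1<q<2/(1-s)$ we may take $\theta=2/q-1$, and the right side becomes $\frac2\pi K^n$. For $q=1$ we let $\theta\to1$. This completes the proof of (C).

As a check, take one photon in one mode. Equation (3) gives $W_s=(u/\pi)e^{-u|\alpha|^2}(u^2|\alpha|^2-r)$, and both sides of Eq. (7) at $\beta=0$ equal $\sigma u^2r^2/\pi^2$. Note also that the threshold $q=2/(1-s)$ joins the two classical endpoints, $q=1$ at $s=-1$ and $q=2$ at $s=0$.

We turn to the inversion formula (5). For $-1<s<0$ its kernel is unbounded, and $R_s(f)$ is defined through its matrix elements between Fock states. Equation (4) with $s\to-s$ gives

$$r^{N/2}\,T_{-s}(\alpha)\,r^{N/2}=\Big(\frac{2}{\pi(1-\sigma)}\Big)^ne^{-2\sigma|\alpha|^2/(1-\sigma^2)}D(c\alpha)(-)^N.$$

Hence $f\mapsto(-)^Nr^{N/2}R_s(f)r^{N/2}$ is precisely the inverse of the map $\hat B\mapsto W_s$ defined by Eq. (13). By unitarity, every $f$ that is square integrable with the weight in Eq. (14) satisfies

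$$\sum_{k,l}r^{|k|+|l|}\,\big|\langle k|\hat\varrho-R_s(f)|l\rangle\big|^2=\Big(\frac\pi r\Big)^n\int d^2\alpha\,e^{-4\sigma|\alpha|^2/(1-\sigma^2)}\,|W_s-f|^2.\tag{22}$$

This gives the exact error made by inverting a truncated or noisy version $f$ of $W_s$.

For $0<s<1$ the inversion is dual to the trace form, because $\mathrm{Tr}[\hat OR_s(f)]=\pi^n\int f\,W_{-s}(\cdot|\hat O)$. Let $1<p\le\infty$ and $1/p+1/q=1$. By (B) and (C), the best constant $C$ in the operator-norm bound

$$\|R_s(f)\|\le\pi^nC\,\|f\|_p\tag{23}$$

equals $\|G_{1+s}\|_q$ when $p\le2/(1-s)$. For larger $p$ it lies between $\frac2\pi K^n$ and $K^n$, with $\sigma=s$.

The case $p=\infty$ sharpens the Berger–Coburn estimate [16] for the Toeplitz operator $\hat A_g=\int d^2\alpha\,g(\alpha)T_{-1}(\alpha)$. Suppose that all translates of $g$ are square integrable against $e^{-|\alpha|^2}$, and that $G_{1-s}*g$ is bounded. Dewage and Mitkovski [7] show that then $\hat A_g=\pi^{-n}R_s(G_{1-s}*g)$, and deduce $\|\hat A_g\|\le s^{-n}\|G_{1-s}*g\|_\infty$. Equation (23) improves this to

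$$\|\hat A_g\|\le s^{-n/2}\,\|G_{1-s}*g\|_\infty.\tag{24}$$

The constant cannot be reduced below $\frac2\pi s^{-n/2}$. Indeed, take $|f|\le1$ and convolve it with a non-negative Schwartz approximate identity whose Fourier transform has compact support. The resulting functions are bounded by 1, have the form $G_{1-s}*g$ with $g$ bounded, and converge weak-$*$ to $f$.

Finally, let each mode be a damped oscillator with damping rate $\gamma$ and $\bar n$ thermal photons, and put $\eta=e^{-\gamma t}$. The Fokker–Planck equation of Ref. [3] for the usual Wigner function has the solution

$$W_0(\alpha,t)=\eta^{-n}\,W_s\big(\alpha/\sqrt\eta\,\big|\,\hat\varrho(0)\big),\qquad s=-(2\bar n+1)(e^{\gamma t}-1).$$

As long as $s>-1$, Eq. (11) shows that every initial state obeys

$$\int d^2\alpha\,|W_0(\alpha,t)|\le\big[(2\bar n+1)(e^{\gamma t}-1)\big]^{-n/2},\tag{25}$$

and that the supremum over initial states is at least $2/\pi$ times this value. The square of the left side is the squared weight carried by each signed Monte Carlo sample. That overhead is thus at most $|s|^{-n}$, and this is sharp within a factor $\pi^2/4$.

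For pure loss, $\bar n=0$, we have $2/(1-s)=2\eta$. The rescaling of $\alpha$ shifts all the entropies $H_q$ by the same constant. Hence (B) and (D) give, for $\frac12<\eta<1$ and $q>0$,

$$H_q\big(W_0(\cdot,t)\big)\ge H_q(G_1)\ \text{ for all initial states}\quad\Longleftrightarrow\quad q\ge2\eta.\tag{26}$$

The equivalence is unchanged if the initial states are required to have a positive Wigner function. This is the unrestricted Rényi boundary left open in Ref. [9].

In conclusion, we have derived a quadratic trace form connecting the orderings $s$ and $1/s$, and we have used it to obtain: *i)* the exact norm of the map $\hat\varrho\mapsto W_s$ for $q\ge2/(1-s)$, with all maximizing states; *ii)* the same norm within a universal factor for smaller $q\ge1$, including the largest possible negativity; *iii)* the corresponding bounds for the inversion formula; *iv)* the exact amount of loss that restores the vacuum bound on each Rényi entropy of order $1<q<2$. We have not determined the exact prefactor, between $2/\pi$ and $1$, in Eq. (10).

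## Appendix

*Equality in Eq. (17).* We use the doubling argument of Lieb [17]. Let $\mathcal G$ denote convolution with $G_h$, and let $m=\frac12<p<1$. Equation (17) has the form $\|\mathcal Gf\|_m\ge C\|f\|_p$ for $f\ge0$. Suppose that equality holds for a nonzero $f\in L^1\cap L^p$. This integrability holds for $f=W_s^2$, because $W_s$ is bounded and integrable. Put

$$\Phi(x,y)=f\Big(\frac{x+y}{\sqrt2}\Big)f\Big(\frac{x-y}{\sqrt2}\Big),\qquad H=\mathcal G_x\Phi,\qquad x,y\in\mathbb R^{2n}.$$

Since $G_h(x)G_h(y)$ is rotation invariant, $\|\mathcal G_yH\|_m=\|\mathcal Gf\|_m^2=C^2\|\Phi\|_p$. On the other hand,

$$\|\mathcal G_yH\|_m\ge C\,\big\|\|H\|_{L^p(dy)}\big\|_{L^m(dx)}\ge C\,\big\|\|H\|_{L^m(dx)}\big\|_{L^p(dy)}\ge C^2\|\Phi\|_p.$$

The middle step is Minkowski's integral inequality for $H^m$ with exponent $p/m>1$. It must be an equality, which forces $H(x,y)=A(x)B(y)$ almost everywhere [15, Theorem 2.4].

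The Fourier transform of $G_h$ has no zeros, so the Fourier transform of $\Phi$ also factorizes. Thus, if $X$ and $X'$ are independent with density proportional to $f$, then $X+X'$ and $X-X'$ are independent. By the Kac–Bernstein theorem [18], every linear functional of $X$ is Gaussian. Hence $f$ is Gaussian.

*Proof of (D).* It suffices to treat one mode and leave the others in the vacuum. Following Refs. [9,10], take

$$\hat\varrho_\epsilon=\frac{(|0\rangle+\epsilon|j\rangle)(\langle0|+\epsilon\langle j|)+\epsilon^3\hat\tau}{1+\epsilon^2+\epsilon^3},$$

where $j\ge1$ and $\hat\tau$ is thermal with $\nu>0$ photons. Write $G=G_{1-s}$. Equation (3), which also holds at $s=0$, gives

$$W_s=G\,\frac{1+\epsilon P+\epsilon^2L+\epsilon^3M}{1+\epsilon^2+\epsilon^3},$$

$$P=\frac{2u^j\,\mathrm{Re}\,\alpha^j}{\sqrt{j!}},\qquad L=\sum_{k=0}^j\binom jk(-r)^k\frac{(u^2|\alpha|^2)^{j-k}}{(j-k)!},\qquad M=\frac{G_{2\nu+1-s}}{G}.$$

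We first check positivity at $s=0$. Put $J=|P|+|L|$ and let $0<\epsilon\le1$. Where $\epsilon J<1$, the numerator is positive. Where $\epsilon J\ge1$, we have $\epsilon^3M\ge M/J^3$, and $|\alpha|$ is large if $\epsilon$ is small. Since $M$ grows exponentially in $|\alpha|^2$ and $J$ only polynomially, $M/J^3>J$ there. So $W_0>0$ for small $\epsilon$, and then $W_s>0$ for all $s<0$.

Now fix $-1<s<0$ and $0<q<u$. Let $\langle\cdot\rangle$ denote the average with density proportional to $G^q$, and choose $\nu$ so small that $\langle M^3\rangle<\infty$. In the $L^3$ norm of this measure,

$$\zeta\doteq W_s/G-1=\epsilon P+\epsilon^2(L-1)+O(\epsilon^3).$$

From $\langle|\alpha|^{2k}\rangle=k!/(qu)^k$ we obtain

$$\langle P\rangle=0,\qquad\langle P^2\rangle=2(u/q)^j,\qquad\langle L\rangle=(u/q-r)^j.$$

For $\zeta\ge-1$, the second-order Taylor remainders of $(1+\zeta)^q$ and of $(1+\zeta)\ln(1+\zeta)$ are bounded by a constant times $|\zeta|^3$. Therefore

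$$\frac{\int W_s^q}{\int G^q}=1+q\epsilon^2\Big[(q-1)(u/q)^j+(u/q-r)^j-1\Big]+O(\epsilon^3).$$

We have $u/q>1$ and $0<u/q-r<u/q$. So for $q\ne1$ and large $j$ the bracket has the sign of $q-1$, and $H_q(W_s)<H_q(G)$ for small $\epsilon$.

For $q=1$,

$$H_1(W_s)-H_1(G)=u\,\mathrm{Tr}[\hat\varrho_\epsilon N]-\langle(1+\zeta)\ln(1+\zeta)\rangle=(uj-u^j)\,\epsilon^2+O(\epsilon^3).$$

Since $u>1$, this is negative for large $j$ and small $\epsilon$.
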